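\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\HNN}{HNN}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title[Mapping tori and finite $p$-groups]{Polynomial maps over finite rings and
virtual residual $p$-finiteness of mapping tori of free group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borisov and Sapir showed that the mapping torus of an endomorphism of a finitely
generated free group is virtually residually (finite $p$)-group for almost all
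primes $p$. We give a short proof that uses only basic commutative algebra. The
mapping torus is made to act on matrix rings over finite local rings. These rings
are found by a dimension count and Newton's method.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main result of \cite{BS2}. Let
$F_k=\la x_1,\dots,x_k\ra$ be a free group and let $\phi$ be an endomorphism of
$F_k$. The \emph{mapping torus} of $\phi$ is the group
$$\HNN_\phi(F_k)=\la x_1,\dots,x_k,t\mid tx_it\iv=\phi(x_i),\ i=1,\dots,k\ra .$$
For injective $\phi$ it is an ascending HNN extension of $F_k$.

These groups are coherent \cite{FH} and residually finite \cite{BS1}, but some of
them are not linear \cite{DS}. Thus Malcev's theorem \cite{Mal}, by which a
finitely generated linear group in characteristic zero is virtually residually
(finite $p$)-group for almost all $p$, does not apply to them. Borisov and Sapir
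proved that its conclusion holds nevertheless.

\begin{theo}[Borisov and Sapir \cite{BS2}]\label{main}
Let $\phi$ be any endomorphism of $F_k$. For all but finitely many primes $p$,
some finite index subgroup of $\HNN_\phi(F_k)$ is residually (finite $p$)-group.
\end{theo}

The only earlier proof we know is the one in \cite{BS2}; see also the survey
\cite{Sap}. It starts from the main theorem of \cite{BS1} on the density of
quasi-fixed points of polynomial maps over finite fields. It then lifts such a
point to a recurrent $p$-adic point, uses a theorem of Breuillard and Gelander
\cite{BG} to make the coordinates of the lift generate a free group, and finishes
with wreath products and locally finite varieties of groups. None of these
results is assumed below. Apart from textbook facts, we need only that $F_k$
embeds into $\SL_2(\Z)$ \cite{San}, and Krull's intersection theorem: the powers
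of a proper ideal in a Noetherian domain have zero intersection
\cite[Corollary 10.18]{AM}.

The plan of the proof can be seen on the group $H=\la a,t\mid tat\iv=a^2\ra$. Let
$\psi$ be the endomorphism $y\mapsto y^2$ of $\Z[y]$. It preserves the maximal
ideal $\m=(p,y-1)$, and $\psi(y-1)\equiv 2(y-1)\pmod{\m^2}$. So for odd $p$ it
induces an automorphism of each of the finite rings $\Z[y]/\m^j$, although it is
not an automorphism of $\Z[y]$. Now $H$ acts on $\Z[y]/\m^j$: the letter $t$ acts
as $\psi$, and $a$ as multiplication by $y$. Every non-trivial power of $a$ acts
non-trivially for large $j$, and the elements acting trivially for $j=2$ act as a
$p$-group for every $j$. Together with the exponent sum of $t$, this gives
Theorem \ref{main} for $H$ and odd $p$. The prime $2$ is a true exception. A
finite index subgroup of $H$ contains $a^r$ and $t^s$ for some $r,s>0$. In that
subgroup $a^r$ is conjugate to its own $2^s$-th power, so it dies in every
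quotient that is a finite $2$-group.

In general we replace $y$ by $k$ generic $2\times2$ matrices. The proof differs
from the original one in two ways.

\begin{itemize}
\item The invariant maximal ideal is found by a dimension count
(Lemma \ref{point}). On a suitable algebra of dimension $Q^n$, the $n$-th iterate
of the polynomial map acts as the $Q^n$-th power, and therefore it kills all
nilpotent elements. This remark replaces the local estimates in
\cite[Section 3]{BS1}.
\item The quasi-fixed point is never lifted. Instead we use its infinitesimal
neighborhoods, on which the polynomial map is invertible (Theorem \ref{rings}).
The matrices remain generic, so the freeness of the group they generate comes at
no cost, and no periods have to be computed.
\end{itemize}

Several ideas are borrowed. The polynomial map built from adjugate matrices, its
specialization to a free subgroup of $\SL_2(\Z)$, and the equations
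$y_i^Q=\psi(y_i)$ together with their iterates come from \cite{BS1}. The monomial
basis in Lemma \ref{point} is a standard Gr\"obner basis fact, and was used for
the same equations by Erschler and Kanel-Belov \cite{EK}. Choosing the point where
the map is unramified is an idea of \cite{BS2}. Obtaining $p$-groups from actions
modulo powers of a maximal ideal is the method that Bass and Lubotzky \cite{BL}
applied to groups of automorphisms of schemes.

\section{Polynomial maps over finite rings}\label{sect2}

Throughout this section, $R=\Z[y_1,\dots,y_n]$ and $\psi\colon R\to R$ is a ring
endomorphism. In other words, $\psi$ is the substitution given by a polynomial
self-map of the affine $n$-space with integer coefficients. The first lemma is the
form of \cite[Theorem 3.2]{BS1} that we need.

\begin{lemma}\label{point}
Let $D\in R$, and let $p$ be a prime with $\psi^n(D)\notin pR$. Then there are a
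power $Q$ of $p$ and a homomorphism $\varepsilon$ from $R$ onto a finite field of
characteristic $p$ such that $\varepsilon(D)\ne0$ and
$\varepsilon(\psi(f))=\varepsilon(f)^Q$ for all $f\in R$.
\end{lemma}

\begin{proof}
Choose $Q>1$ to be a power of $p$ exceeding the degrees of
$\psi(y_1),\dots,\psi(y_n)$ and $\psi^n(D)$. Put $g_i=y_i^Q-\psi(y_i)$, let
$$A=\F_p[y_1,\dots,y_n]/(g_1,\dots,g_n),$$
and let $\pi\colon R\to A$ be the natural map.

For $0\le a_i<Q$ and $b_i\ge0$, the product $\prod_i y_i^{a_i}g_i^{b_i}$ equals
the monomial $\prod_i y_i^{a_i+Qb_i}$ plus terms of smaller total degree. Each
monomial arises exactly once in this way, so these products form a basis of
$\F_p[y_1,\dots,y_n]$. The ideal $(g_1,\dots,g_n)$ is spanned by the products in
which some $b_i>0$. Hence the monomials with all exponents less than $Q$ form a
basis of $A$. In particular, $\dim A=Q^n$ and $\pi(\psi^n(D))\ne0$.

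The ring homomorphisms $f\mapsto\pi(\psi(f))$ and $f\mapsto\pi(f)^Q$ agree on
$y_1,\dots,y_n$, so they are equal. Therefore
$$\pi(D)^{Q^n}=\pi(\psi^n(D))\ne0 .$$
But in an algebra of dimension $Q^n$, the $Q^n$-th power of every nilpotent
element is zero. So $\pi(D)$ is not nilpotent, and some prime ideal of $A$ does
not contain it. The quotient of $A$ by that ideal is a finite domain, hence a
field, and the map from $R$ onto this field is the required $\varepsilon$.
\end{proof}

Now let
$$I=\bigcup_{j\ge1}\ker\psi^j,\qquad B=R/I .$$
The ideal $I$ is the union of an increasing chain of prime ideals containing no
non-zero integers. So $B$ is a finitely generated domain of characteristic zero.
Since $\psi\iv(I)=I$, the map $\psi$ induces an injective endomorphism of $B$. We
denote it by $\psi$ again, and we use the same letters for elements of $R$ and
their images in $B$.

\begin{theo}\label{rings}
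Let $\delta$ be a non-zero element of $B$. For all but finitely many primes $p$
there is a maximal ideal $\m$ of $B$ with $p\in\m$, $\delta\notin\m$ and
$\psi(\m)\subseteq\m$, such that for every $j\ge1$ the ring $B/\m^j$ is finite and
$\psi$ induces an automorphism of it.
\end{theo}

\begin{proof}
The subring $C=\psi(B)$ is isomorphic to $B$. So the fraction fields of $B$ and
$C$ have the same finite transcendence degree over $\Q$, and each $y_i\in B$ is
algebraic over $C$. Let $P_i\in C[T]$ be a non-zero polynomial of least degree
with $P_i(y_i)=0$. Since the characteristic is zero, $P_i'(y_i)\ne0$. Let $D\in R$
represent the non-zero element
$$\delta\,P_1'(y_1)\cdots P_n'(y_n)\in B .$$
Then $D\notin I$, so $\psi^n(D)$ is a non-zero polynomial. Let $p$ be any prime
that does not divide all of its coefficients, and take $Q$ and $\varepsilon$ from
Lemma \ref{point}.

If $\psi^j(f)=0$, then $\varepsilon(f)^{Q^j}=0$. So $\varepsilon$ factors through
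$B$. Let $\m$ be its kernel in $B$. This maximal ideal contains $p$, and it
contains neither $\delta$ nor any of the $P_i'(y_i)$. The field $B/\m$ is finite
and $B$ is Noetherian, so all the rings $B/\m^j$ are finite. Since
$\psi(f)\equiv f^Q\pmod\m$ for all $f\in B$, we have $\psi(\m)\subseteq\m$. It
remains to prove that $\psi$ is surjective on $B/\m^j$, that is,
\begin{equation}\label{onto}
B=C+\m^j .
\end{equation}

For $j=1$ this holds because $f\mapsto f^Q$ is surjective on the finite field
$B/\m$. Assume \eqref{onto} for some $j\ge1$. Fix $i$, and write $y_i=c+e$ with
$c\in C$ and $e\in\m^j$. By the case $j=1$, there is $u\in C$ with
$uP_i'(y_i)\equiv1\pmod\m$. As $e^2\in\m^{j+1}$, Taylor's formula gives
$$uP_i(c)=uP_i(y_i-e)\equiv-uP_i'(y_i)\,e\equiv-e\pmod{\m^{j+1}} .$$
So $y_i$ is congruent modulo $\m^{j+1}$ to the element $c-uP_i(c)$ of $C$. Thus the
subring $C+\m^{j+1}$ contains $y_1,\dots,y_n$, and it equals $B$.
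\end{proof}

\section{Residually (finite $p$)-groups}\label{sect3}

We now prove Theorem \ref{main}, including the additional information about the
subgroup that is given in \cite[Theorem 3.1]{BS2}.

\begin{theo}\label{groups}
Let $\phi$ be an endomorphism of $F_k$, and let $H=\HNN_\phi(F_k)$. For all but
finitely many primes $p$, the group $H$ has a normal subgroup $N$ of finite index
that is residually (finite $p$)-group. If $\phi$ is injective, then $N$ is an
ascending HNN extension of a finitely generated free group.
\end{theo}

\begin{proof}
The relations $tw=\phi(w)t$ and $wt\iv=t\iv\phi(w)$ show that every element of $H$
has the form $t^{-a}wt^b$ with $a,b\ge0$ and $w\in F_k$. Let $\chi\colon H\to\Z$ be
the exponent sum of $t$.

\smallskip
\emph{Generic matrices.}
Let $n=4k$, and arrange the variables of $R=\Z[y_1,\dots,y_n]$ into $2\times2$
matrices $X_1,\dots,X_k$. For a reduced word $w\in F_k$, let $\overline w\in M_2(R)$
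be obtained by substituting $X_i$ for $x_i$ and the adjugate matrix $\adj X_i$ for
$x_i\iv$. Ring homomorphisms are applied to matrices entrywise. Define
$\psi\colon R\to R$ by
$$\psi(X_i)=\overline{\phi(x_i)},\qquad i=1,\dots,k .$$
Let $B=R/I$ be as in Section \ref{sect2}, and put $\delta=\det(X_1\cdots X_k)$.

A homomorphism $\rho\colon F_k\to\SL_2(\Z)$ gives a ring homomorphism
$\ev_\rho\colon R\to\Z$ with $\ev_\rho(X_i)=\rho(x_i)$. In $\SL_2(\Z)$ the adjugate
is the inverse, so $\ev_\rho(\overline w)=\rho(w)$ and
$\ev_\rho\circ\psi=\ev_{\rho\circ\phi}$. Hence for all $j\ge1$
\begin{equation}\label{special}
\ev_\rho(\psi^j(\delta))=1,\qquad
\ev_\rho(\psi^j(\overline w))=\rho(\phi^j(w)).
\end{equation}
The first equality shows that $\delta\ne0$ in $B$. The second one implies that
\begin{equation}\label{faithful}
\text{if $\overline w$ is a scalar matrix over $B$, then $w=1$ in $H$.}
\end{equation}
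Indeed, in that case $\psi^j(\overline w)$ is scalar over $R$ for some $j$. Take
$\rho$ to be injective. By \eqref{special}, $\rho(\phi^j(w))$ is plus or minus the
identity matrix. Since $F_k$ is torsion-free, $\phi^j(w)=1$. So $t^jwt^{-j}=1$ in
$H$.

\smallskip
\emph{Actions on finite rings.}
Apply Theorem \ref{rings} to $\delta$. Fix any non-exceptional prime $p$ and the
corresponding ideal $\m$, and let $\Lambda_j=M_2(B/\m^j)$. Since $\delta$ is a unit
in the local ring $B/\m^j$, each $X_i$ is invertible in $\Lambda_j$, and $\adj X_i$
is a unit scalar multiple of $X_i\iv$. So if $x_i$ acts on $\Lambda_j$ as the
conjugation $Y\mapsto X_iYX_i\iv$, then each $w\in F_k$ acts as conjugation by
$\overline w$. Let $t$ act as the automorphism $\psi$ of $\Lambda_j$. Then
$tx_it\iv$ acts as conjugation by $\psi(X_i)=\overline{\phi(x_i)}$, and so the
defining relations of $H$ hold. We obtain homomorphisms to finite groups
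$$\nu_j\colon H\to\Aut(\Lambda_j),\qquad j\ge2 ,$$
and the reduction maps $\Lambda_j\to\Lambda_2$ commute with the actions of $H$. Put
$N=\ker\nu_2$. This is a normal subgroup of finite index in $H$.

\smallskip
\emph{Each $\nu_j(N)$ is a $p$-group.}
Let $\alpha\in\nu_j(N)$ and $J=\m\Lambda_j$. Then $\alpha(Y)\equiv Y\pmod{J^2}$ for
all $Y\in\Lambda_j$. Since $\alpha$ is multiplicative, it follows that
$$\alpha(Y_1\cdots Y_r)\equiv Y_1\cdots Y_r\pmod{J^{r+1}}
\qquad\text{for } Y_1,\dots,Y_r\in J .$$
Thus the additive map $\theta=\alpha-1$ takes $\Lambda_j$ into $J$, and $J^r$ into
$J^{r+1}$ for every $r\ge1$. As $J^j=0$, we get $\theta^j=0$. Also
$p^j\Lambda_j=0$. For large $s$, the numbers $\binom{p^s}{i}$ with $0<i<j$ are
divisible by $p^j$, and then $\alpha^{p^s}=(1+\theta)^{p^s}=1$.

\smallskip
\emph{Separating the elements of $N$.}
Let $1\ne h\in N$. If $\chi(h)\ne0$, then $h$ survives under $\chi$ modulo a large
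power of $p$. Otherwise $h=t^{-a}wt^a$, where $w\ne1$ in $H$. By \eqref{faithful},
$\overline w$ is not scalar over $B$. By Krull's theorem, $\bigcap_j\m^j=0$, so
$\overline w$ is not scalar over $B/\m^j$ for some $j\ge2$. Then $\overline w$ is
not central in $\Lambda_j$. Hence $\nu_j(w)\ne1$, and $h$ survives in the finite
$p$-group $\nu_j(N)$. This proves the first statement, and with it
Theorem \ref{main}.

\smallskip
\emph{The structure of $N$.}
Suppose that $\phi$ is injective, so that $F_k$ is a subgroup of $H$. The group
$K=N\cap F_k$ has finite index in $F_k$, so it is free of finite rank. Let
$\chi(N)=\ell\Z$ with $\ell>0$. Being normal, $N$ contains an element
$\tau=wt^\ell$ with $w\in F_k$, and $\tau K\tau\iv\subseteq K$. The subgroups
$\tau^{-r}F_k\tau^r=t^{-r\ell}F_kt^{r\ell}$, $r\ge0$, exhaust $\ker\chi$.
Intersecting them with $N$, we get $N\cap\ker\chi=\bigcup_{r\ge0}\tau^{-r}K\tau^r$.
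So the mapping torus of conjugation by $\tau$ on $K$ maps onto $N$. This map is
injective: if $\tau^{-a}g\tau^b=1$ in $N$ with $g\in K$, then applying $\chi$ gives
$a=b$, and so $g=1$.
\end{proof}

\end{document}
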